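\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{pf}{Proof}
\newtheorem*{nota}{Notation}

\newcommand{\PP}{{\mathcal P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lRa}[1]{\stackrel{#1}{\lra}}
\newcommand{\isom}{\cong}

\begin{document}
\title[]{A numerical criterion for Fourier-Mukai transforms}
\author{Claude}
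\date{Autonomous unpublished manuscript}

\begin{abstract}
An integral functor between smooth projective varieties of equal dimension is an equivalence exactly when the images of points are simple, are mutually orthogonal, and have supports on which the canonical bundle is numerically trivial. For a fully faithful functor whose target has nef canonical bundle, the last condition need only be tested at one point.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero, two smooth projective varieties $X$ and $Y$ over $k$, both of dimension $n$, and an object $\PP$ of $D(X\times Y)$. These data give a functor
$$F:D(Y)\lra D(X),\qquad F(-)=\pi_{X,*}(\PP\otimes\pi_Y^*(-)).$$
One would like to read off from the objects $\PP_y=F\OO_y$ whether $F$ is a Fourier-Mukai transform, that is, an equivalence.

\smallskip

We shall call $\PP$ {\it strongly simple} if
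$$\Hom(\PP_y,\PP_y)=k,\qquad \Hom^i(\PP_y,\PP_z)=0,$$
for all points $y\neq z$ of $Y$ and all integers $i$. For a vector bundle $\PP$, the main theorem of Bridgeland's paper [4] says that strong simplicity characterises the fully faithful functors $F$, and that the equivalences among them are those for which
\begin{equation}\label{inv}
\PP_y\otimes\omega_X\isom\PP_y\quad\text{for all }y\in Y.
\end{equation}
The same is true for complexes ([4], Theorems 5.1 and 5.4), provided one adds to strong simplicity the condition of Bondal and Orlov [3]:
\begin{equation}\label{range}
\Hom^i(\PP_y,\PP_y)=0\quad\text{for }i<0\text{ and for }i>n.
\end{equation}

Our main result is that, in the criterion for an equivalence, (\ref{range}) can be omitted and (\ref{inv}) can be replaced by a numerical condition. A line bundle is {\it numerically trivial} (respectively {\it nef}) on a closed subset if it has degree zero (respectively non-negative degree) on every curve in that subset.

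\begin{thm}\label{main}
Let $\PP$ be any object of $D(X\times Y)$. Then $F$ is an equivalence if, and only if, $\PP$ is strongly simple and $\omega_X$ is numerically trivial on the support of each $\PP_y$.
\end{thm}

Thus a strongly simple vector bundle gives an equivalence exactly when $\omega_X$ is numerically trivial, and on such a variety every strongly simple complex does so. The redundancy of (\ref{range}) is special to equivalences: Example \ref{counter} gives a strongly simple complex for which $F$ is not fully faithful.

\smallskip

On a minimal variety a single point is enough.

\begin{thm}\label{minimal}
Suppose that $\omega_X$ is nef and that $F$ is fully faithful. Then $F$ is an equivalence if, and only if, $\omega_X$ is numerically trivial on the support of $\PP_y$ for one point $y\in Y$.
\end{thm}

Pull-back along a blow-up shows that nefness cannot be dropped.

\begin{cor}\label{cases}
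Suppose that $\omega_X$ is nef and that $F$ is fully faithful. Then $F$ is an equivalence in each of the following cases:

{\rm (a)} $\omega_X$ is numerically trivial;

{\rm (b)} some $\PP_y$ has finite support;

{\rm (c)} $Y$ is of general type.
\end{cor}

It is natural to ask whether the conclusion holds whenever $\omega_X$ is nef, with no condition at any point. We have not been able to decide this.

\smallskip

The criteria of [3] and [4] have been extended to singular schemes [10], and that of [3] to stacks [9]. The orthogonality hypothesis has been relaxed in [5], [6] and [20]. As far as we know, all these versions retain some form of (\ref{range}), and those concerning equivalences rest on (\ref{inv}). Another way to show that a fully faithful functor is an equivalence is to prove that $D(X)$ has no semi-orthogonal decompositions, as in [14], but this already fails for Enriques surfaces. Li, Lin and Zhao [17] prove that $X$ and $Y$ are birational if a fully faithful functor takes one skyscraper sheaf to another, or if $\omega_Y$ is ample and effective. Parts (b) and (c) of the corollary show that for minimal $X$ such a functor is an equivalence.

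\smallskip

The proofs begin with a trace, which attaches an $n$-form on $Y$ to a morphism $\PP\to\PP\otimes\omega_X$ (Section 2). We use it to show that $F$ is fully faithful at the generic point (Section 3), and then to control the eigenvalues of such a morphism along the divisors of $Y$ (Section 4). The two theorems follow in Sections 5 and 6. The trace is modelled on the push-forward of Hochschild classes in [7], and the eigenvalues are handled by the spectral construction of [2]. The use of Euler characteristics to constrain a degeneration is in the spirit of [8]. The idea of comparing canonical classes on the support of a kernel is Kawamata's [13].

\begin{nota}
Varieties are integral, and points are closed unless we say otherwise. We write $D(V)$ for the bounded derived category of coherent sheaves on $V$, and $D_{qc}(V)$ for the derived category of quasi-coherent sheaves. Functors between these categories are derived, and pull-backs are often left out of the notation. We use freely that an object of $D(V)$ supported on a closed subset is represented by a bounded complex of coherent sheaves supported there.

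The generic point of $Y$ is $\eta$, its function field is $K$, and $X_\eta=X\times\eta$. If $U\subset Y$ is affine and open, or if $U=\eta$, we regard $D_{qc}(U)$ as a full subcategory of $D_{qc}(Y)$ by direct image. The restriction to $X\times U$ of an object $M$ on $X\times Y$ is $M_U$.
\end{nota}

\section{Traces}

An object $M$ of $D(X\times Y)$ defines a functor $F_M:D_{qc}(Y)\to D_{qc}(X)$. By Grothendieck duality its left and right adjoints are
$$G_M(E)=\pi_{Y,*}(M^\vee\otimes E\otimes\omega_X)[n],\qquad
H_M(E)=\pi_{Y,*}(M^\vee\otimes E)\otimes\omega_Y[n].$$
The adjunctions are natural in $M$. Their units and counits are induced by morphisms of kernels, built from the identity $\OO\to M^\vee\otimes M$ and the evaluation $M^\vee\otimes M\to\OO$ (see [1], [7]). We omit the subscript when $M=\PP$. Because $X$ and $Y$ have equal dimension,
\begin{equation}\label{adj}
H_M(E\otimes\omega_X)=G_M(E)\otimes\omega_Y.
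\end{equation}

\begin{defn}
Let $a$ be an object of $D_{qc}(Y)$. The {\it trace} $t(\beta)$ of a morphism $\beta:F_Ma\to F_Ma\otimes\omega_X$ is the composite
$$a\lra H_M(F_Ma\otimes\omega_X)=G_MF_Ma\otimes\omega_Y\lra a\otimes\omega_Y$$
of the adjoint of $\beta$ with the counit.
\end{defn}

Morphisms $b:F_Ma\to E$ and $\beta:E\to F_Ma\otimes\omega_X$ correspond by adjunction to morphisms $b^\sharp:a\to H_ME$ and $\beta^\flat:H_ME\to a\otimes\omega_Y$, and
\begin{equation}\label{pair}
t(\beta b)=\beta^\flat\circ b^\sharp.
\end{equation}
If $q:M\to M'$ is a morphism of kernels and $\beta:F_{M'}a\to F_Ma\otimes\omega_X$ is arbitrary, then
\begin{equation}\label{cyc}
t(\beta q)=t(q\beta).
\end{equation}
Indeed, by naturality in $M$, both sides equal the composite
$$a\lra H_{M'}F_{M'}a\lRa{q^\vee}H_MF_{M'}a\lRa{\beta^\flat}a\otimes\omega_Y.$$

We shall mostly take $a=K$, so that traces are rational $n$-forms on $Y$. The object $F_MK$ is then $M_\eta$, regarded as a complex on $X$. It is important that {\it morphisms between such objects in $D_{qc}(X)$ need not be $K$-linear}. Since $D(X_\eta)$ is a localisation of $D(X\times Y)$, equation (\ref{cyc}) shows that the trace depends only on $M_\eta$, and (\ref{cyc}) then holds for all morphisms $q$ of $D(X_\eta)$.

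The trace is natural in $a$. It is therefore $K$-linear when $a=K$. Moreover, comparing $a=\OO_U$ with $a=K$, we see that
\begin{equation}\label{reg}
t(\psi)\in H^0(U,\omega_Y)\quad\text{for every }\psi:M_U\to M_U\otimes\omega_X\text{ in }D(X\times U).
\end{equation}

\begin{lemma}\label{nil}
Let $M$ be an object of $D(X_\eta)$, and $\beta:M\to M\otimes\omega_X$ a morphism of $D_{qc}(X)$. Suppose that each cohomology sheaf of $M$ has a finite filtration $0=W_0\subset W_1\subset\cdots$ by coherent sheaves on $X_\eta$, with $\beta(W_j)\subset W_{j-1}\otimes\omega_X$. Then $t(\beta)=0$.
\end{lemma}

\begin{pf}
We use induction on the total number of steps in the filtrations. Let $W_1$ be the first step in the lowest non-zero cohomology sheaf $H^i(M)$, and let $q:M\to M'$ be the cone of $W_1[-i]\to M$ in $D(X_\eta)$. A morphism $W_1[-i]\to M\otimes\omega_X$ is determined by its effect on $H^i$, so $\beta$ vanishes on $W_1[-i]$. Hence $\beta=\beta'q$ for some $\beta':M'\to M\otimes\omega_X$. As $q$ is surjective on cohomology sheaves, $q\beta'$ satisfies the hypothesis for the induced filtrations. By (\ref{cyc}) and induction, $t(\beta)=t(q\beta')=0$.
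\qed
\end{pf}

\section{The generic member of a family}

In this section $\PP$ is strongly simple. Nothing is assumed about $\omega_X$. We need two elementary lemmas.

\begin{lemma}\label{end}
One has $\End(\PP_U)=\OO(U)$ for each affine open $U\subset Y$, and $\End(\PP_u)=k'$ for each point $u$ of $Y$ with values in a field $k'$.
\end{lemma}

\begin{pf}
The complex of $\OO(U)$-modules $C=\RHom(\PP_U,\PP_U)$ is perfect, and the identity of $\PP_U$ maps to a generator of $H^0(C\otimes\OO_y)=k$ for every $y\in U$. By the theorem on cohomology and base-change, the formation of $H^0(C)$ commutes with every base-change. By Nakayama's lemma $H^0(C)$ is generated by the identity. It is free because it has full support and $U$ is reduced.
\qed
\end{pf}

\begin{lemma}\label{koszul}
Let $x_1,\dots,x_r$ be a regular sequence of central elements in a ring $\Lambda$, such that $\Lambda/(x_1,\dots,x_r)$ is semisimple. Let $V$ be a bounded complex of $\Lambda$-modules on which each $x_i$ acts as zero in the derived category. Then $V$ is the direct sum of its shifted cohomology modules.
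\end{lemma}

\begin{pf}
The cone of $x_1$ on $V$ is $V\oplus V[1]$, on which $x_2$ again acts as zero. Continuing in this way, $V$ is a direct summand of the derived tensor product $V\otimes_\Lambda\Lambda/(x_1,\dots,x_r)$. The latter is the sum of its shifted cohomology modules, and this property passes to direct summands.
\qed
\end{pf}

The derived fibres of the kernels of $HF$ and $GF$ compute the spaces $\Hom^*(\PP_y,\PP_z)$ or their duals. Both kernels are therefore supported on the diagonal of $Y\times Y$. It follows that $HF$ and $GF$ preserve each subcategory $D_{qc}(U)$, including $D_{qc}(\eta)$.

Put $N=FK$, and form in $D_{qc}(X)$ the graded ring and bimodule
$$B=\Hom^*(N,N),\qquad B'=\Hom^*(N,N\otimes\omega_X).$$
Then $K\subset B$. Fix a non-zero rational $n$-form on $Y$, so that traces take values in $K$. By adjunction and (\ref{adj}), $B$ and $B'$ are the cohomology of $HFK$ and $GFK$. In other words they are the stalks, at the generic point of the diagonal, of the cohomology sheaves of the two kernels. The left and right actions of $K$ come from the two projections. These stalks have finite length, so $B$ and $B'$ are finite-dimensional over $K$ on either side, and
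\begin{equation}\label{ad}
b\mapsto fb-bf\ \text{ is a nilpotent operator on $B$, for each }f\in K.
\end{equation}

\begin{lemma}\label{ss}
The ring $B$ is semisimple.
\end{lemma}

\begin{pf}
Extend $t$ to $B'$ by zero in non-zero degrees. Apply (\ref{pair}) with $E=N[i]$ and with $E=N\otimes\omega_X[i]$. In both cases $HE$ is a finite-dimensional complex of $K$-vector spaces. So, letting $K$ act on the right, the maps
$$B'\to\Hom_K(B,K),\ \ \beta\mapsto t(\beta\,-),\qquad
B\to\Hom_K(B',K),\ \ b\mapsto t(b\,-),$$
are bijective. The first bijection shows that the right $B$-module $B'$ is coinduced from $K$. Hence it is injective, and composition with $t$ identifies $\End_B(B')$ with $\Hom_K(B',K)$. The second then shows that left multiplication is an isomorphism $B\to\End_B(B')$.

Let $J$ be the radical of the Artinian ring $B$. It is homogeneous, being preserved by the action of $k^*$ which defines the grading. Let $S$ be the socle of the right module $B'$. By injectivity $B$ maps onto the semisimple ring $\End_B(S)$, so $JS=0$.

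Suppose that $J\neq0$, and let $I$ be its last non-zero power. Then $B'I\subset S$, so $IB'I=0$. Let $W\subset H^*(N)$ be the common kernel of the elements of $I$. It is stable under $K$, so it is a graded coherent sheaf on $X_\eta$. Take homogeneous elements $b\in I$ and $\beta\in B'$ of opposite degrees. Then $\beta b$ kills $W$, and its image lies in $W\otimes\omega_X$ because $I\beta b=0$. Lemma \ref{nil} gives $t(\beta b)=0$. Since $\beta$ was arbitrary, $b=0$. So $I=0$, a contradiction.
\qed
\end{pf}

\begin{prop}\label{generic}
The unit $K\to HFK$ and the counit $GFK\to K$ are isomorphisms. Moreover $\chi(F\OO_Y,\PP_y)=1$ for all $y\in Y$.
\end{prop}

\begin{pf}
By Lemma \ref{ss}, $B$ is a direct sum of simple graded right modules. So $N$ splits in $D_{qc}(X)$ into finitely many objects $N_i$, such that every non-zero morphism $N_i\to N_j[l]$ is an isomorphism. Let $N_0$ be one of them. It is bounded, so $A=\Hom^*(N_0,N_0)$ is a division ring concentrated in degree zero. Extending scalars along the quasi-isomorphism $\tau_{\leq0}\RHom(N_0,N_0)\to A$, we can represent $N_0$ by a complex of $\OO_X\otimes_kA$-modules.

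Put $\Lambda=A^{op}\otimes_kK$. The functor $V\mapsto V\otimes_AN_0$, from complexes of $\Lambda$-modules to $D_{qc}(X_\eta)$, has right adjoint $\RHom_X(N_0,-)$. The unit is an isomorphism on complexes whose cohomology is finite-dimensional over $A$. Take $V=\RHom_X(N_0,\PP_\eta)$. Viewed in $D_{qc}(X)$, the counit $V\otimes_AN_0\to\PP_\eta$ is the inclusion of those $N_i$ which are shifts of $N_0$. Summing over the different choices of $N_0$, up to shift, decomposes $\PP_\eta$ in $D_{qc}(X_\eta)$. By Lemma \ref{end} there is only one summand. Hence
$$\PP_\eta\isom V\otimes_AN_0,\qquad B=\Hom^*_A(V,V),\qquad\End_\Lambda(V)=K,$$
where morphisms are taken in the derived categories.

The ring $B$ embeds in a matrix ring over $K$, so $A$ satisfies a polynomial identity. By Kaplansky's theorem [12], a division ring with this property is finite-dimensional over its centre $Z$. The action of $Z$ on $V$ gives a $k$-embedding $\rho:Z\to\End_\Lambda(V)=K$. So $Z$ is finitely generated over $k$, and is finite over a purely transcendental subfield $Z_0=k(z_1,\dots,z_r)$.

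The central elements $z_i\otimes1-1\otimes\rho(z_i)$ form a regular sequence in $Z_0\otimes_kK$, and hence in $\Lambda$. The quotient $A^{op}\otimes_{Z_0}K$ is semisimple, because the characteristic is zero. These elements act as zero on $V$, and $V$ is indecomposable. By Lemma \ref{koszul}, $V$ is a shift of a module.

It follows that $B=\End_A(V)$ is a finite-dimensional $Z_0$-algebra, and that $K$ is its own centraliser in $B$. In particular $K$ is a finite separable extension of $Z_0$. The operators (\ref{ad}) are therefore semisimple as well as nilpotent, so they vanish. Thus $B=K$, which is the statement about the unit. By the duality in the proof of Lemma \ref{ss}, $t:B'\to K$ is then an isomorphism, which is the statement about the counit.

Finally, the unit is a morphism of kernels supported on the diagonal, and is an isomorphism at its generic point. So $HF\OO_y\isom\OO_y$ for general $y$. For such $y$ we have $\chi(F\OO_Y,\PP_y)=\chi(\OO_y)=1$, and this number does not depend on $y$.
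\qed
\end{pf}

\section{Spectral varieties}

Let $L$ be a line bundle on a regular scheme $V$, and let $\phi:E\to E\otimes L$ be a morphism of $D(V)$. Write $p$ for the projection from the total space of $L$, and $\tau$ for the tautological section of $p^*L$. Let $\tilde E$ be the cone of
$$\tau-\phi:p^*(E\otimes L^{-1})\lra p^*E.$$
This morphism is injective on cohomology sheaves. Hence the natural map $E\to p_*\tilde E$ is an isomorphism, and it identifies $\phi$ with multiplication by $\tau$.

We call the support $\Sigma$ of $\tilde E$ the {\it spectral variety} of $\phi$; it may be reducible. It is finite over $V$, with image the support of $E$, and its formation commutes with pull-back. The morphism $\phi$ is invertible exactly when $\tau$ has no zeros on $\Sigma$. It is nilpotent on cohomology sheaves exactly when $\tau$ vanishes on all of $\Sigma$. A decomposition of $\Sigma$ into disjoint closed subsets splits the pair $(E,\phi)$, so $\Sigma$ is connected if $E$ is indecomposable.

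\begin{lemma}\label{fitting}
Suppose that $V$ is projective over a field, that $E$ is indecomposable, and that $L$ is numerically trivial on the support of $E$. Then $\tau$ vanishes either everywhere or nowhere on $\Sigma$.
\end{lemma}

\begin{pf}
Otherwise, since $\Sigma$ is connected, it contains an integral curve on which $\tau$ has a zero but does not vanish identically. Then $L$ has positive degree on this curve.
\qed
\end{pf}

The next result is the heart of both theorems. The idea is that the eigenvalues of $\phi$ vanish along a divisor of $Y$ to an order which is both an integer and less than one.

\begin{prop}\label{key}
Suppose that $\PP$ is strongly simple, and that $\omega_X$ is nef on the support of every $\PP_y$ and numerically trivial on the support of at least one. Let $U\subset Y$ be affine and open, and let $\phi:\PP_U\to\PP_U\otimes\omega_X$ be a morphism whose trace has no zeros on $U$. Let $\Sigma$ be its spectral variety, let $S\subset U$ be the image of the zero locus of $\tau$ in $\Sigma$, and let $\Sigma^\circ$ be the closure of the part of $\Sigma$ lying over $U\setminus S$. Then $\Sigma^\circ$ maps onto $U$, and $\tau$ has no zeros on $\Sigma^\circ$.
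\end{prop}

\begin{pf}
The map $\Sigma\to U$ is projective, and its geometric fibres are non-empty and connected by Lemma \ref{end}. Specialising curves to closed fibres of the support of $\PP$, we see that $\omega_X$ is nef on all fibres of $\Sigma\to U$, and numerically trivial on the generic one. By Lemma \ref{nil}, $\phi_\eta$ is not nilpotent on cohomology. By Lemma \ref{fitting} it is therefore invertible. So $S\neq U$, and $\Sigma^\circ$ maps onto $U$.

\smallskip

{\it Step 1.} Let $R$ be a discrete valuation ring essentially of finite type over $k$, with uniformiser $\pi$. Take a morphism $\operatorname{Spec}R\to U$ sending the generic point outside $S$. By a {\it horizontal scheme} we mean the normalisation of an integral closed subscheme of $\Sigma_R$ which dominates $\operatorname{Spec}R$. We claim that there is a rational number $a=a(R)\geq0$ such that
\begin{equation}\label{slope}
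\dv(\tau)=a\cdot\dv(\pi)\quad\text{on every horizontal scheme.}
\end{equation}

Extend the valuation of $R$ to a valuation $v$ of an algebraic closure $\Omega$ of its fraction field. By properness each $\Omega$-point $z$ of $\Sigma_R$ extends to the valuation ring of $v$, so $v(\tau(z))$ is a well-defined non-negative rational number. We first show that it is independent of $z$. As $\Sigma_\Omega$ is connected and projective, it is enough to do this along an integral curve in $\Sigma_\Omega$.

After a finite extension of $R$, the normalisation of this curve has a regular projective model mapping to $\Sigma_R$ ([18], Section 8.3). On the model $\dv(\tau)$ is supported in the closed fibre. It has non-negative degree on each component of that fibre, and total degree zero, so it has degree zero on each component. By Zariski's lemma ([18], Theorem 9.1.23), a vertical divisor with this property is a rational multiple of the connected closed fibre. So $v(\tau(z))$ is constant along the curve.

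Let $a$ be the common value. Given a component of the closed fibre of a horizontal scheme, choose an $\Omega$-point specialising to a point which lies on this component and on no other. Evaluating there shows that the orders of $\tau$ and $\pi$ along the component have ratio $a$. This proves (\ref{slope}).

\smallskip

{\it Step 2.} We show that $a$ is an integer. Write $a=l/m$. Let $Z$ be a horizontal scheme, with generic fibre $Z_0$, and put $D=\dv(\tau)$. Then $mD=\dv(\pi^l)$, so $\OO(D)$ is numerically trivial. Twisting by a numerically trivial line bundle does not change the Euler characteristic of a coherent sheaf ([15], Chapter II, Section 2). Measuring cohomology groups by their lengths, we find
$$m\,\chi(\OO_D)=\chi(\OO_{mD})=\chi(\OO_Z/\pi^l)=l\,\chi(\OO_{Z_0}).$$
So $a\,\chi(\OO_{Z_0})$ is an integer. By d\'evissage, the sheaves $\OO_{Z_0}$ generate the Grothendieck group of coherent sheaves supported on the generic fibre of $\Sigma_R$. By Proposition \ref{generic} this group contains a class of Euler characteristic one, namely that of $\tilde\PP\otimes(F\OO_Y)^\vee$. Hence $a$ is an integer.

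\smallskip

{\it Step 3.} Let $R$ be the local ring of a prime divisor $\Gamma\subset U$. We show that $a(R)=0$. If not, then $a(R)\geq1$, and by (\ref{slope}) the section $\tau/\pi$ is regular on every horizontal scheme. So there is an affine open set $U'\subset U$ meeting $\Gamma$, such that the closure over $U'$ of the spectral variety of $\phi_\eta/\pi$ is finite over $X\times U'$.

Extend the complex $\tilde\PP_\eta$ associated to $\phi_\eta/\pi$ to a bounded complex of coherent sheaves supported on this closure, and push it forward to $X\times U'$. We obtain a morphism $\psi:M\to M\otimes\omega_X$ of $D(X\times U')$ whose generic fibre is $\phi_\eta/\pi$. By (\ref{reg}) the form $t(\psi)=t(\phi)/\pi$ is regular on $U'$. This is impossible, since $t(\phi)$ has no zeros.

\smallskip

{\it Step 4.} Let $Z$ be the normalisation of the closure in $\Sigma$ of a closed point of $\Sigma_\eta$. It is projective, surjective and generically finite over $U$. The effective divisor $\dv(\tau)$ on $Z$ is nef over $U$. By Step 3 it is exceptional for the birational part of the Stein factorisation of $Z\to U$. The negativity lemma ([16], Lemma 3.39) says that a relatively nef exceptional divisor has non-positive coefficients. So $\tau$ has no zeros on $Z$.

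For any $R$ as in Step 1 we can compute $a(R)$ at an $\Omega$-point of $Z$, so $a(R)=0$. Finally, each point of $\Sigma^\circ$ over $S$ lies on a curve in $\Sigma$ whose generic point does not lie over $S$. Taking for $R$ a local ring of the normalisation of this curve, we see that $\tau$ does not vanish at the given point.
\qed
\end{pf}

\section{Equivalences}

Here we prove Theorem \ref{main}. We use two facts from [4]. First, $F$ is fully faithful if all the maps $\Hom^i(\OO_y,\OO_z)\to\Hom^i(\PP_y,\PP_z)$ are isomorphisms (Example 2.2 and Theorem 2.3). Second, a fully faithful $F$ is an equivalence exactly when (\ref{inv}) holds (Theorem 5.4).

We begin by constructing morphisms to which Proposition \ref{key} applies.

\begin{lemma}\label{transfer}
Suppose that $\PP$ is strongly simple, and let $U\subset Y$ be affine and open. For each $\alpha\in H^0(U,\omega_Y)$ there is a morphism $\phi_\alpha:\PP_U\to\PP_U\otimes\omega_X$ such that

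{\rm (a)} $t(\phi_\alpha)=\alpha$;

{\rm (b)} the induced morphisms $\phi_\alpha(a):Fa\to Fa\otimes\omega_X$, for $a$ in $D_{qc}(U)$, commute with all morphisms $Fa\to Fb$ of $D_{qc}(X)$.
\end{lemma}

\begin{pf}
Let $j:U\to Y$ be the inclusion. For $E$ in $D_{qc}(X)$ consider the diagram
$$E\lra Fj_*j^*GE\lRa{\alpha}Fj_*j^*(GE\otimes\omega_Y)\longleftarrow FH(E\otimes\omega_X)\lra E\otimes\omega_X.$$
The first arrow is a unit, the third comes from (\ref{adj}) and the unit of $j^*\dashv j_*$, and the last is a counit. All are natural in $E$ and are induced by morphisms of kernels.

Take $E=Fa$ with $a$ in $D_{qc}(U)$. Then $GE$ lies in $D_{qc}(U)$, so the third arrow is invertible. As $U$ is affine, the case $a=\OO_U$ shows that the corresponding morphism of kernels on $X\times U$ is invertible too. Composing gives $\phi_\alpha$, and (b) is naturality in $E$.

For (a) take $a=K$. By Proposition \ref{generic} the counit $\delta:GFK\to K$ is invertible, so the unit $FK\to FGFK$ is $F(\delta^{-1})$. Thus the adjoint of $\phi_\alpha(K)$ is $\alpha\circ\delta^{-1}$, and composing with $\delta$ gives $\alpha$.
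\qed
\end{pf}

\begin{proof}[Proof of Theorem \ref{main}]
If $F$ is an equivalence then $\PP$ is strongly simple and satisfies (\ref{inv}). Any curve in the support of $\PP_y$ lies in the support of one of its cohomology sheaves. The underived pull-back of that sheaf to the normalisation of the curve has positive rank, and is unchanged by twisting with $\omega_X$. So $\omega_X$ has degree zero on the curve.

For the converse fix $y\in Y$, an affine neighbourhood $U$ of $y$, and an $n$-form $\alpha$ on $U$ without zeros. Apply Proposition \ref{key} to $\phi_\alpha$. Every fibre of $\Sigma\to U$ contains a point where $\tau\neq0$. By Lemma \ref{fitting}, $\tau$ has no zeros on any fibre. So $\phi_\alpha$ is an isomorphism, and (\ref{inv}) holds. It remains to show that
$$F:\Lambda=\Hom^*(\OO_y,\OO_y)\lra\Hom^*(\PP_y,\PP_y)$$
is an isomorphism.

Take $f\in\OO(U)$. By Lemma \ref{end}, $\phi_{f\alpha}=g\phi_\alpha$ for some $g\in\OO(U)$, and taking traces gives $g=f$. By Lemma \ref{transfer}(b), any morphism $u:Fa\to Fb$, with $a$ and $b$ in $D_{qc}(U)$, commutes with both $\phi_\alpha$ and $f\phi_\alpha$. Since $\phi_\alpha$ is invertible,
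$$u\circ F(f\cdot1_a)=F(f\cdot1_b)\circ u.$$
Let $b=\OO_y$, let $a=HF\OO_y$, which is supported at $y$, and let $u$ be the counit. If $f(y)=0$ the right-hand side vanishes, so $f\cdot1_a=0$ by adjunction. Lemma \ref{koszul}, applied to the local ring at $y$, shows that $a$ is a direct sum of shifts of $\OO_y$. Therefore
$$\Hom^*(\PP_y,\PP_y)=\Hom^*(\OO_y,a)$$
is a free right $\Lambda$-module with a homogeneous basis.

Let $v$ be a basis element, of degree $d$, and let $\lambda\in\Lambda^n$ be non-zero. Then $v\circ F(\lambda)\neq0$. By Serre duality and (\ref{inv}) there is an element $w$ of degree $-d$ with $w\circ v\circ F(\lambda)\neq0$. Thus $w\circ v$ is a non-zero scalar, and $\PP_y$ is a direct summand of $\PP_y[d]$. Since $\PP_y$ is bounded, $d=0$. So the basis lies in $\Hom(\PP_y,\PP_y)=k$, and consists of a single scalar. This completes the proof.
\end{proof}

\section{Applications to minimal varieties}

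For Theorem \ref{minimal} we need one more property of the trace.

\begin{lemma}\label{dense}
Let $\psi:M\to M\otimes\omega_X$ be a morphism of $D(X_\eta)$. If $M$ is supported over a proper closed subset $Z\subset X$, then $t(\psi)=0$.
\end{lemma}

\begin{pf}
Let $\mathcal C$ be the category of coherent sheaves on the total space of $\omega_X$ over $X_\eta$ whose supports are finite over $Z\times\eta$. For a bounded complex $\GG$ in $\mathcal C$, let $t(\GG)$ be the trace of $\tau$ acting on $p_*\GG$. Thus $t(\psi)=t(\tilde M)$.

The function $t$ is additive in short exact sequences of complexes, by the usual argument for traces ([11], V.3.7). Indeed, such a sequence makes $E=p_*\GG$ a filtered complex with two steps, and $\tau$ a filtered morphism. Spread these out over an open set $U\subset Y$. Let $E_1$ and $E_2$ be the two pull-backs of $E$ to $X\times U\times U$, and let $\Delta$ be the diagonal of $U$. The unit and counit defining the trace are obtained, by pushing forward along $X$, from the morphisms
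$$\OO_{X\times\Delta}\lra E_1^\vee\otimes E_2\otimes\omega_Y[n],\qquad E_1^\vee\otimes E_2\lra\OO_{X\times\Delta},$$
adjoint to the identity and the evaluation. The first lifts to the step of the filtered complex $E_1^\vee\otimes E_2$ consisting of filtration-preserving maps. This step is preserved by $\tau$, and on it the second morphism factors through the graded piece of degree zero. That piece is the direct sum of the corresponding complexes for the subcomplex and the quotient of $E$, compatibly with all three morphisms. Additivity follows.

By Noetherian induction on $Z$, the Grothendieck group of $\mathcal C$ is generated by derived direct images of sheaves from resolutions of subvarieties of $Z$. So we may assume that $M=g_*\EE$, where $g:Z'\to X$ is a morphism from a smooth projective variety of dimension less than $n$, and $\EE$ is a sheaf on $Z'\times\eta$. Extend $\EE$ to $Z'\times Y$. Then $F_M=g_*F_\EE$, so the unit $K\to H_MF_MK$ factors through $H_\EE F_\EE K$, where $H_\EE$ is the right adjoint of $F_\EE$. The generic stalk of $H^0(H_\EE F_\EE K)$ is
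$$\Ext^n_{Z'\times\eta}(\EE_\eta,\ F_\EE(K)\otimes_kK).$$
Both arguments are sheaves and $\dim Z'<n$, so this group is zero. Hence so is the trace.
\qed
\end{pf}

Suppose now that $F$ is fully faithful. There is a morphism of functors $\gamma:H\isom GFH\to G$, and $F\gamma$ is the composite $FH\to1\to FG$. It comes from a morphism of kernels, whose dual is a morphism
$$\phi:\PP\lra\PP\otimes L,\qquad L=\omega_X\otimes\omega_Y^{-1}.$$
This is non-zero, since $\gamma$ is invertible on the image of $F$. By adjunction, (\ref{adj}), and the isomorphism $GF\isom1$,
$$\Hom(\PP\otimes\omega_Y,\PP\otimes\omega_X)=\Hom(\Delta_*\omega_Y,\Delta_*\omega_Y)=k.$$
If $c\neq0$ is the scalar corresponding to $\phi$, then $t(\phi\alpha)=c\alpha$ for each local $n$-form $\alpha$ on $Y$. Let $\Sigma$ be the spectral variety of $\phi$. It is projective, and the fibres of $\Sigma\to Y$ are connected.

\begin{proof}[Proof of Theorem \ref{minimal}]
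Necessity is part of Theorem \ref{main}. For sufficiency, let $S\subset Y$ be the image of the zero locus of $\tau$ in $\Sigma$. It is enough to prove that $S$ is empty, since then $\phi$ is invertible and (\ref{inv}) holds.

Suppose that it is not. Let $\Sigma'\subset\Sigma$ be the preimage of $S$, and let $\Sigma^\circ$ be the closure of its complement. By Proposition \ref{key}, applied locally on $Y$, $\Sigma^\circ$ maps onto $Y$ and $\tau$ trivialises $L$ on $\Sigma^\circ$. In particular $\omega_Y$ is nef. By Lemma \ref{dense}, $\Sigma^\circ$ also maps onto $X$.

We claim that $\Sigma'$ and $\Sigma'\cap\Sigma^\circ$ have the same image in $X$. Otherwise there is a point $x\in X$ over which the fibres of $\Sigma^\circ$ and $\Sigma'$ are non-empty and disjoint. The restriction of $(\PP,\phi)$ to $\{x\}\times Y$ then splits into two non-zero pieces, and $\phi$ is invertible on the first. Dualising, $H\OO_x=a\oplus a'$ with $a$ and $a'$ non-zero, and $\gamma:a\to G\OO_x$ has a left inverse. Since $F\gamma$ factors through $\OO_x$, the object $Fa$ is a direct summand of $\OO_x$. So $Fa\isom\OO_x$, and $H\OO_x\isom a$ is indecomposable. This contradiction proves the claim.

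For a nef class $\xi$ on a projective scheme $V$, let $\nu(\xi,V)$ be the largest dimension of a subvariety on which the top power of $\xi$ is positive. This number is unchanged by pulling back along surjective morphisms. Put $\xi=c_1(\omega_X)$ and $\zeta=c_1(\omega_Y)$. These classes agree on $\Sigma^\circ$, so the claim gives
\begin{equation}\label{nu}
\nu(\xi,\Sigma')=\nu(\xi,\Sigma'\cap\Sigma^\circ)=\nu(\zeta,\Sigma'\cap\Sigma^\circ)\leq\nu(\zeta,S).
\end{equation}

Put $d=\nu(\zeta,S)$, and choose a subvariety $W\subset S$ of dimension $d$ with $\zeta^d\cdot W>0$. The fibre of $\Sigma$ over the generic point of $W$ is connected, contains a zero of $\tau$, and meets $\Sigma^\circ$. So it contains an integral curve on which $\tau$ has a zero but does not vanish identically. The closure $Z\subset\Sigma'$ of this curve has dimension $d+1$. On $Z$ the class $\xi-\zeta$ is represented by the effective divisor $D=\dv(\tau)$, which maps onto $W$. Since $\xi$ and $\zeta$ are nef,
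$$\xi^{d+1}\cdot Z=\zeta^{d+1}\cdot Z+\sum_{i=0}^d\xi^i\zeta^{d-i}\cdot D\ \geq\ \zeta^d\cdot D>0.$$
This contradicts (\ref{nu}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
Cases (a) and (b) are immediate. In case (c), Lemma \ref{nil} gives an irreducible component $Z$ of $\Sigma$, dominating $Y$, on which $\tau$ is not identically zero. Suppose that $\dim Z>n$. Then through a general point of $Z$ there is a curve which is contracted in $X$, and therefore not in $Y$. As $\omega_Y$ is big, $L$ has negative degree on this curve. This is impossible, since $\tau$ does not vanish identically on it.

So $\dim Z=n$, and $Z$ gives an isolated point of the connected scheme $\Sigma_\eta$. Hence $\PP_y$ has finite support for general $y$, and we are in case (b).
\end{proof}

\section{Examples}

Theorem \ref{main} fails if the dimensions differ: take $Y$ to be a point, $X$ a K3 surface and $\PP=\OO_X$. It also fails in positive characteristic, as the direct image under the relative Frobenius of an elliptic curve shows (compare [10]). Our last example shows that (\ref{range}) cannot be omitted from the criterion for full faithfulness.

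\begin{eg}\label{counter}
Let $Y$ be a smooth projective variety of dimension $n\geq12$. There is a smooth projective variety $X$ birational to $Y$, and a strongly simple object $\PP$ of $D(X\times Y)$, for which $F$ is not fully faithful.
\end{eg}

\begin{pf}
Let $q$ be the blow-up of a smooth variety along a smooth centre $C$ of codimension at least two. Let $i$ be the inclusion of the exceptional divisor $E$, and $p:E\to C$ the projection. By [19], the functors $q^*$ and $\Psi(-)=i_*(p^*(-)\otimes\OO_E(E))$ are fully faithful. By adjunction,
\begin{equation}\label{blow}
\Hom^*(q^*b,\Psi a)=0,\qquad\Hom^j(\Psi a,q^*b)=\Hom^{j-1}_C(a,b|_C).
\end{equation}
Recall also that if $\Hom^*(b,a)=0$ and $e$ is the cone of a morphism $a\to b$, there is a triangle
\begin{equation}\label{cone}
\RHom(e,e)\lra\RHom(a,a)\oplus\RHom(b,b)\lra\RHom(a,b).
\end{equation}
An object $e$ is called exceptional if $\RHom(e,e)=k$.

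Fix $m\geq n$. We first construct a fivefold $Z$ carrying an exceptional object $e$ with $\mathbf R\Gamma(e)=k\oplus k[m]$. Blow up general points $x_0,\dots,x_m$ of $\mathbb P^5$, with exceptional divisors $D_i$. Put $b_i=\OO_{D_i}$ for $i=0,m$, and $b_i=\OO_{D_i}(-1)$ otherwise. These objects are exceptional and mutually orthogonal.

For $1\leq i\leq m$ let $C_i$ be the strict transform of a general plane through $x_{i-1}$ and $x_i$. The surfaces $C_i$ are disjoint. Each meets $D_{i-1}$ and $D_i$ transversely along lines, and misses the other $D_j$. Choose a line bundle $M_i$ on $C_i$ such that $M_i^{-1}\otimes b_{i-1}$ has degree $0$ on the first line and $M_i^{-1}\otimes b_i$ has degree $-2$ on the second.

Let $Z$ be the blow-up along all the $C_i$. Put $a_i=\Psi(M_i)$, and pull the $b_i$ back to $Z$. By (\ref{blow}), the only non-zero spaces of morphisms between distinct members of this collection are
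$$\Hom^1(a_i,b_{i-1})=k,\qquad\Hom^2(a_i,b_i)=k.$$
Let $e$ be the cone of the morphism $\bigoplus a_i[i-2]\to\bigoplus b_i[i]$ given by generators of these spaces. The second map in (\ref{cone}) is then the coboundary map $k^{2m+1}\to k^{2m}$ of a subdivided interval, so $e$ is exceptional. Only $b_0$ and $b_m$ have non-zero hypercohomology, so $\mathbf R\Gamma(e)=k\oplus k[m]$.

Now blow up a point $y_0\in Y$, embed $Z$ in the exceptional divisor $\mathbb P^{n-1}$, and blow up $Z$. Call the result $\pi:X\to Y$. The object $a=\Psi(e^\vee)[m-1]$ is exceptional and is supported over $y_0$. By (\ref{blow}),
$$\RHom(\OO_X,a)=0,\qquad\RHom(a,\OO_X)=k\oplus k[-m].$$
Let $\EE$ be the cone of a non-zero morphism $a\to\OO_X$. The version of (\ref{cone}) relative to $Y$ gives
$$\pi_*(\EE^\vee\otimes\EE)\isom\OO_Y\oplus\OO_{y_0}[-m-1].$$
Take $F=\EE\otimes\pi^*(-)$, whose kernel $\PP$ is $\EE$ placed on the graph of $\pi$. Then
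$$\Hom^i(\PP_y,\PP_z)=\Hom^i(\OO_y,\OO_z)\oplus\Hom^{i-m-1}(\OO_y,\OO_z\otimes\OO_{y_0}).$$
The second summand is non-zero exactly when $y=z=y_0$ and $|i-m-1|\leq n$. Since $m\geq n$, this forces $i>0$. So $\PP$ is strongly simple, but $F$ is not fully faithful.
\qed
\end{pf}

\small

\section*{References}

[1] {\it R. Anno, T. Logvinenko,} On adjunctions for Fourier-Mukai transforms, Adv. Math. {\bf 231} (2012), 2069-2115.

[2] {\it A. Beauville, M.S. Narasimhan, S. Ramanan,} Spectral curves and the generalised theta divisor, J. reine angew. Math. {\bf 398} (1989), 169-179.

[3] {\it A.I. Bondal, D.O. Orlov,} Semiorthogonal decomposition for algebraic varieties, Preprint alg-geom/9506012.

[4] {\it T. Bridgeland,} Equivalences of triangulated categories and Fourier-Mukai transforms, Bull. London Math. Soc. {\bf 31} (1999), 25-34.

[5] {\it T. Bridgeland, A. King, M. Reid,} The McKay correspondence as an equivalence of derived categories, J. Amer. Math. Soc. {\bf 14} (2001), 535-554.

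[6] {\it T. Bridgeland, A. Maciocia,} Fourier-Mukai transforms for K3 and elliptic fibrations, J. Algebraic Geom. {\bf 11} (2002), 629-657.

[7] {\it A. C\u{a}ld\u{a}raru, S. Willerton,} The Mukai pairing I: a categorical approach, New York J. Math. {\bf 16} (2010), 61-98.

[8] {\it H. Esnault, M. Levine, O. Wittenberg,} Index of varieties over Henselian fields and Euler characteristics of coherent sheaves, J. Algebraic Geom. {\bf 24} (2015), 693-718.

[9] {\it J. Hall, K. Priver,} A generalized Bondal-Orlov full faithfulness criterion for Deligne-Mumford stacks, Preprint arXiv:2405.06229.

[10] {\it D. Hern\'andez Ruip\'erez, A.C. L\'opez Mart\'{\i}n, F. Sancho de Salas,} Relative integral functors for singular fibrations and singular partners, J. Eur. Math. Soc. {\bf 11} (2009), 597-625.

[11] {\it L. Illusie,} Complexe cotangent et d\'eformations I, Lect. Notes Math. {\bf 239}, Springer-Verlag (1971).

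[12] {\it I. Kaplansky,} Rings with a polynomial identity, Bull. Amer. Math. Soc. {\bf 54} (1948), 575-580.

[13] {\it Y. Kawamata,} D-equivalence and K-equivalence, J. Differential Geom. {\bf 61} (2002), 147-171.

[14] {\it K. Kawatani, S. Okawa,} Nonexistence of semiorthogonal decompositions and sections of the canonical bundle, Preprint arXiv:1508.00564.

[15] {\it S. Kleiman,} Toward a numerical theory of ampleness, Ann. of Math. {\bf 84} (1966), 293-344.

[16] {\it J. Koll\'ar, S. Mori,} Birational geometry of algebraic varieties, Cambridge University Press (1998).

[17] {\it C. Li, X. Lin, X. Zhao,} Fully faithful functors, skyscraper sheaves, and birational equivalence, Preprint arXiv:2402.12573.

[18] {\it Q. Liu,} Algebraic geometry and arithmetic curves, Oxford University Press (2002).

[19] {\it D.O. Orlov,} Projective bundles, monoidal transformations, and derived categories of coherent sheaves, Russian Acad. Sci. Izv. Math. {\bf 41} (1993), 133-141.

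[20] {\it G. Pareschi,} Fully faithful Fourier-Mukai functors and generic vanishing, Preprint arXiv:1605.08214.

\end{document}
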